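\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Dgm}{\operatorname{Dgm}}

\title{From Rounding to Parity: A Short Proof of the Inverse Theorem for Distributed Persistence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Why should the persistence diagrams of $k$-point subsets control the distance between two points? Solomon, Wagner, and Bendich proved that they do: a map that changes the diagrams of suitable subsets by at most $\epsilon$ distorts distances by at most $112k^2\epsilon$ in the Rips case, with a similar bound in the \v{C}ech case. Their proof builds a grid recursively, rounds both filtrations to it, and descends from subsets of size $k$ to subsets of size two. We give a proof that looks at a single scale, chosen by the pigeonhole principle, and counts simplices modulo two. It covers both filtrations and all skeleta under the original hypotheses, and it lowers the Rips constant to $2k(k-1)$. An example shows that quadratic growth in $k$ cannot be avoided.
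\end{abstract}

\section{Introduction}

One persistence diagram says little about the individual distances in a metric space. The diagrams of many overlapping subsets say much more. This is the content of the main theorem of Solomon, Wagner, and Bendich \cite[Section 5.3]{SWB}, according to which the labeled collection of such diagrams, called \emph{distributed persistence}, has a Lipschitz inverse. In this paper, we give a proof of their theorem that:
\begin{enumerate}
\item Rests on two elementary counts, each a few lines long (Lemmas \ref{lem:gap} and \ref{lem:parity}). It uses no rounding, no induction, and no stability theorem.
\item Applies to arbitrary filtrations, and controls the appearance time of every simplex (Proposition \ref{prop:filtrations}).
\item Yields the full statement, with constants smaller by a factor of at least $56$ for Rips persistence and $28$ for \v{C}ech persistence (Theorem \ref{thm:main}).
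\item Gives the correct order of growth in $k$ for Rips persistence (Proposition \ref{prop:sharp}).
\end{enumerate}
The proof occupies Sections \ref{sec:counting} and \ref{sec:inverse}. It does not depend on the example behind the last item, which is checked in Appendix \ref{sec:sharpproof}.

\section{The Inverse Stability Problem}

The hypotheses of the theorem place each pair of points inside a set $W$ of size $k$, and give approximate knowledge of the $m$-skeleton persistence of $W$ and of its large subsets. The heart of the matter is thus a question about one finite set.

\begin{problem}\label{prob:main}
Two filtrations of the $m$-skeleton of the simplex on $W$ have $\epsilon$-close persistence diagrams, and this remains true whenever at most $m+1$ vertices are deleted. How far apart can the two appearance times of a simplex be?
\end{problem}

\subsection{Case Study: Graphs}

Take $m=1$ and freeze the scale, so that each filtration becomes a graph on $W$. If $e(T)$ is the number of edges of a graph inside $T \subseteq W$, then
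\[ e(W) + e(W\setminus\{x\}) + e(W\setminus\{y\}) + e(W\setminus\{x,y\}) \]
is odd exactly when $xy$ is an edge, since every other edge is counted two or four times. The parity of $e(T)$ can be read from the barcode of $T$, by counting the bars that contain the chosen scale. Away from the endpoints of bars, this count is unaffected by small errors. So the two graphs agree at every scale far from all appearance times, and an edge cannot be present in one filtration and absent from the other for long. The same reasoning works for every $m$.

\section{Prior Work on Distributed Inverse Theorems}

In \cite{SWB}, Solomon et al.\ introduce distributed persistence and prove the theorem considered here. Their argument has three stages. A recursively constructed subset of $\mathbb{R}$ is used to round two filtrations until the relevant diagrams coincide. Inclusion-exclusion for the Euler characteristic then transfers this agreement to smaller subsets, one cardinality at a time, until pairs are reached. Finally, persistence stability bounds the error made in rounding. The theorem is restated and applied to dimensionality reduction in \cite{WSB}, and we know of no other proof. We owe to \cite{SWB} the ideas of working inside one $k$-element set, of paying for the number of appearance times in it, and of applying inclusion-exclusion to an additive invariant. The difference is that we leave the filtrations untouched and obtain a contradiction at one scale from one sum.

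In \cite{CEH}, Cohen-Steiner et al.\ compare the numbers of points of nearby diagrams in nested boxes. Our Lemma \ref{lem:gap} is an easy observation of the same kind. The fact behind it, that matched bars differ only near their endpoints, also underlies stability estimates for Betti and Euler curves such as those in \cite{DG}.

Lemma \ref{lem:parity} is a classical instance of M\"obius inversion. In the language of Reed--Muller codes (see \cite[Chapter 13]{MS} for background), it says that a nonzero multilinear polynomial over $\mathbb{F}_2$ of degree at most $m+1$ cannot vanish on the Hamming ball of radius $m+1$ about the all-ones vector. We claim no novelty for either lemma. Our contribution is that together they suffice.

\section{Background}

We use only the basic definitions of persistent homology over a field, for which see \cite{EH}. For a finite set $W$, let $K^m(W)$ be the complex of nonempty subsets of $W$ with at most $m+1$ elements. A function $f: K^m(W) \to \mathbb{R}$ is \emph{monotone} if $f(\sigma) \leq f(\tau)$ whenever $\sigma \subseteq \tau$. For $T \subseteq W$ and $t \in \mathbb{R}$, put
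\[ K_f(T,t) = \{\sigma \in K^m(T) \mid f(\sigma) \leq t\}. \]
We write $\Dgm_f(T)$ for the persistence diagram of this filtration in all degrees, viewed as a finite multiset of bars $[b,d)$ with $b<d\leq\infty$. Every finite endpoint is a value of $f$, and the number of degree-$i$ bars containing $t$ is the $i$th Betti number of $K_f(T,t)$.

Two diagrams have bottleneck distance $d_B \leq \epsilon$ if there is a partial matching of their bars, degree by degree, in which corresponding endpoints differ by at most $\epsilon$ and every unmatched bar has length at most $2\epsilon$. In particular, the infinite bars are matched bijectively.

For a finite subset $T$ of a metric space, $\lambda^m(T)$ denotes $\Dgm_f(T)$ for one of two functions $f$ on the $m$-skeleton. For Rips persistence (RP), $f(\sigma)$ is the diameter of $\sigma$. For \v{C}ech persistence (CP), $f(\sigma)$ is the infimal radius of a ball containing $\sigma$ in a fixed ambient space with midpoints, such as a Euclidean or normed space. As in \cite{SWB}, all that matters about the \v{C}ech function is that it is monotone, does not depend on $T$, vanishes on vertices, and records the length of each edge. With our normalization an edge appears at half its length; indexing by diameter would halve the \v{C}ech constant below. A map is a \emph{$\delta$-quasi-isometry} if it changes no distance by more than $\delta$.

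We also recall a standard fact about cones. For $m \geq 1$, the $m$-skeleton of a cone with apex $c$ is homotopy equivalent to a wedge of $m$-spheres, one for each $m$-simplex not containing $c$. Indeed, the remaining simplices form a contractible subcomplex. In particular, the $m$th Betti number of $K^m(T)$ is $\binom{|T|-1}{m+1}$ for nonempty $T$.

\section{Theoretical Results}

In what follows, $m \geq 1$ and $\epsilon \geq 0$. We write $|K|$ for the number of simplices of a complex $K$, and $\triangle$ for symmetric difference.

\subsection{Counting Modulo Two}\label{sec:counting}

Fix a finite set $W$ and monotone functions $f,g : K^m(W) \to \mathbb{R}$, and let $E$ be the set of all values taken by $f$ or $g$. The first lemma extracts an exact statement from a bottleneck bound.

\begin{lemma}[Gap Lemma]\label{lem:gap}
Let $T \subseteq W$ satisfy $d_B(\Dgm_f(T),\Dgm_g(T)) \leq \epsilon$. If $t$ is at distance more than $\epsilon$ from $E$, then $|K_f(T,t)| \equiv |K_g(T,t)| \pmod 2$.
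\end{lemma}
\begin{proof}
A bar of either diagram that contains $t$ extends more than $\epsilon$ on both sides of $t$. It is therefore matched, and its partner contains $t$. Hence the two complexes have the same Betti numbers, and so the same Euler characteristic. Modulo two, the Euler characteristic is the number of simplices.
\end{proof}

The second lemma shows that such parities detect any difference between two complexes.

\begin{lemma}[Parity Lemma]\label{lem:parity}
Let $D \subseteq K^m(W)$ be a nonempty set of simplices. Then some $A \subseteq W$ with $|A| \leq m+1$ is disjoint from an odd number of members of $D$.
\end{lemma}
\begin{proof}
Let $\sigma$ be a member of $D$ of largest cardinality. Counting pairs $(A,\tau)$ in two ways, with $A=\emptyset$ allowed, gives
\[ \sum_{A \subseteq \sigma} \#\{\tau \in D \mid \tau \cap A = \emptyset\} = \sum_{\tau \in D} 2^{|\sigma \setminus \tau|}. \]
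The only member of $D$ containing $\sigma$ is $\sigma$ itself, so exactly one term on the right is odd. Thus some term on the left is odd.
\end{proof}

Combining the two answers Problem \ref{prob:main}.

\begin{proposition}\label{prop:filtrations}
Suppose that $d_B(\Dgm_f(T),\Dgm_g(T)) \leq \epsilon$ for every $T \subseteq W$ with $|W \setminus T| \leq m+1$. Then $|f(\rho)-g(\rho)| \leq 2\epsilon(|E|-1)$ for every $\rho \in K^m(W)$.
\end{proposition}
\begin{proof}
Suppose the bound fails for $\rho$. The points of $E$ cut the interval between $f(\rho)$ and $g(\rho)$ into at most $|E|-1$ pieces, so one piece is longer than $2\epsilon$. Its midpoint $t$ is at distance more than $\epsilon$ from $E$, and the set $D = K_f(W,t) \,\triangle\, K_g(W,t)$ contains $\rho$. Take $A$ from the Parity Lemma and put $T = W \setminus A$. The members of $D$ disjoint from $A$ form $K_f(T,t) \,\triangle\, K_g(T,t)$, so this set has odd size. This contradicts the Gap Lemma.
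\end{proof}

\subsection{Inverse Stability}\label{sec:inverse}

It remains to translate Proposition \ref{prop:filtrations} into the language of metric spaces. The only point needing care is that the map in the theorem is not assumed to be injective. We keep the notation of \cite{SWB}.

\begin{definition}
For $k>m$, let $S(k,m) = \sum_{j=2}^{m+1}\binom{k}{j}$. This is the number of simplices of positive dimension in the $m$-skeleton on $k$ vertices.
\end{definition}

\begin{theorem}\label{thm:main}
Fix $k>m>0$, and let $\lambda$ be RP or CP. Let $\phi: Z \to Y$ be any map between metric spaces, let $X \subseteq Z$, and let $\Gamma$ be a family of finite subsets of $Z$ such that:
\begin{itemize}
\item (Covering) Any two points of $X$ lie together in a $k$-element member of $\Gamma$.
\item (Closure) Deleting at most $m+1$ points from a $k$-element member of $\Gamma$ gives a member of $\Gamma$.
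\end{itemize}
If $d_B(\lambda^m(T),\lambda^m(\phi(T))) \leq \epsilon$ for every $T \in \Gamma$, then $\phi|_X$ is a $2k(k-1)\epsilon$-quasi-isometry in the case of RP, and an $8S(k,m)\epsilon$-quasi-isometry in the case of CP.
\end{theorem}
\begin{proof}
Put $N = \binom{k}{2}$ for RP and $N = S(k,m)$ for CP. On the $m$-skeleton of a $k$-point set, the filtration function takes at most $N$ nonzero values. Take distinct $x_1,x_2 \in X$ and a $k$-element set $W \in \Gamma$ containing them. Let $a$ and $b$ be the appearance times of $\{x_1,x_2\}$ and $\{\phi(x_1),\phi(x_2)\}$. These are the two distances for RP and half the two distances for CP, so it suffices to show that $|a-b| \leq 4N\epsilon$.

If $k=m+1$, then $\{x_1,x_2\} \in \Gamma$ by closure. The only finite bars of this pair and of its image are $[0,a)$ and $[0,b)$, the latter absent if $b=0$. Whether or not they are matched, $|a-b| \leq 2\epsilon$.

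If $k \geq m+2$, compare the numbers of infinite bars of degree $m$ for $W$ and $\phi(W)$. This gives $\binom{k-1}{m+1} = \binom{|\phi(W)|-1}{m+1}$, which forces $|\phi(W)|=k$ because $k-1 \geq m+1$. So $\phi$ identifies $K^m(W)$ with $K^m(\phi(W))$. Let $f$ be the filtration function of $W$, and let $g$ be that of $\phi(W)$, pulled back along $\phi$. Then $\Dgm_f(T) = \lambda^m(T)$ and $\Dgm_g(T) = \lambda^m(\phi(T))$ for all $T \subseteq W$. By closure, Proposition \ref{prop:filtrations} applies, and $|E| \leq 2N+1$ gives $|a-b| \leq 4N\epsilon$.
\end{proof}

\begin{remark}
The main theorem of \cite{SWB} is this statement with the larger constants $112k^2$ and $224S(k,m)$, and with the additional assumption that $\phi|_X$ is onto $Y$. It therefore follows from Theorem \ref{thm:main}.
\end{remark}

\subsection{Sharpness}

The factor $k^2$ enters through the pigeonhole step, which might look wasteful. In fact, the appearance time of one edge can move past quadratically many others while each diagram changes only slightly. The proof of the next result is in Appendix \ref{sec:sharpproof}.

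\begin{proposition}\label{prop:sharp}
Let $k \geq 3m+6$ and $p = \lfloor (k-m-2)/2 \rfloor$. There are two metrics on a $k$-point set $W$ such that:
\begin{enumerate}
\item They agree on every pair but one, where they differ by $p^2$.
\item For each $T \subseteq W$ with $|W \setminus T| \leq m+1$, the two $m$-skeleton Rips diagrams of $T$ are within bottleneck distance $2m+3$.
\end{enumerate}
\end{proposition}

Taking $\phi$ to be the identity of $W$, we see that the Rips constant in Theorem \ref{thm:main} cannot be lowered below $p^2/(2m+3)$. For each fixed $m$, the best constant is thus of order $k^2$.

\begin{remark}
The two metrics agree on a subset of $k-1$ points. Consequently, the bound linear in $k$ in \cite[Section 5.4]{SWB}, which assumes small distortion on such a subset, cannot hold under a bottleneck hypothesis alone. It should be read with the $1$-Wasserstein hypothesis that its proof uses, as it is stated in \cite{WSB}.
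\end{remark}

\section{Conclusion}

The inverse theorem for distributed persistence needs very little of the information in a persistence diagram. At a scale far from all appearance times, close diagrams force equal parities of simplex counts, and these parities determine the complex. The Lipschitz constant is the price of finding such a scale. We end with two questions that this argument leaves open.
\begin{itemize}
\item The bounds in Theorem \ref{thm:main} and Proposition \ref{prop:sharp} differ by a factor of order $m$ for large $k$. How does the best Rips constant depend on $m$?
\item The metrics in Proposition \ref{prop:sharp} are abstract. Do smaller constants hold for point clouds in a Euclidean space of fixed dimension? In particular, can $S(k,m)$ be replaced there by a quadratic function of $k$?
\end{itemize}

\appendix

\section{Proof of Proposition \ref{prop:sharp}}\label{sec:sharpproof}

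\begin{proof}
Write $W = U \sqcup V \sqcup C$ with $|U|=|V|=p$, so that both $p$ and $|C|$ are at least $m+2$. Split the $p^2$ edges between $U$ and $V$ into $p$ perfect matchings, and list them as $e_0,\dots,e_{p^2-1}$, one matching after another. Put $B=p^2$. The metric $d$ gives length $B$ to every edge meeting $C$, length $B+i$ to $e_i$, and length $2B$ to every edge inside $U$ or inside $V$. The metric $d'$ is the same, except that $e_0$ has length $2B$. All these lengths lie in $[B,2B]$, so the triangle inequality holds. This gives (1).

For (2), fix $T$ with $|W \setminus T| \leq m+1$. We may assume $e_0 \subseteq T$, as otherwise the metrics agree on $T$. Choose $c \in C \cap T$. For either metric, the Rips complex of $T$ is discrete at scales below $B$, and is a cone with apex $c$ from scale $B$ on. The two diagrams therefore agree in degrees below $m$. In degree $m$ no class dies, as there are no $(m+1)$-simplices. By the fact about cones, each $m$-simplex of $T$ not containing $c$ contributes one infinite bar, born at its diameter.

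Such a simplex has the same diameter in both metrics if it contains no $e_i$, or if it contains two points of $U$ or two points of $V$. The others have the form $e_i \cup \rho$, where $\rho \subseteq (C \cap T) \setminus \{c\}$ and $|\rho| = m-1$, and their diameter is the length of $e_i$. Let $0=i_0<i_1<\dots<i_s$ index the edges $e_i$ contained in $T$, and set $i_{s+1}=p^2$. For each fixed $\rho$, the birth times are
\[ B+i_0,\dots,B+i_s \ \text{ for } d, \qquad B+i_1,\dots,B+i_{s+1} \ \text{ for } d'. \]
Matching these in order costs $\max_j (i_{j+1}-i_j)$.

In passing from $W$ to $T$, each perfect matching loses at most $m+1<p$ edges. A run of consecutive lost edges thus contains no whole matching, so it meets at most two matchings and has length at most $2m+2$. Hence $i_{j+1}-i_j \leq 2m+3$ for all $j$, which proves (2).
\end{proof}

\end{document}
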